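\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\W}{{\mathsf W}}
\newcommand{\tG}{{\mathbb G}}
\newcommand{\tJ}{{\mathbb J}}
\newcommand{\tT}{{\mathbb T}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\Ch}{{\mathcal C}_{\mathrm{hor}}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\half}{\tfrac12}

\begin{document}
\renewcommand{\d}{\partial}

\title{THE OBSTRUCTION TO UNTWISTING\\ A TOPOLOGICAL FIELD THEORY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Figueroa-O'Farrill conjectured that the BRST cohomology of any
topological conformal field theory is isomorphic, as a
Batalin--Vilkovisky algebra, to the chiral ring of a twisted $N{=}2$
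theory. We prove this by showing that every Batalin--Vilkovisky algebra
is such a chiral ring. We then determine when the $N{=}2$ symmetry can
be found in the original theory after adding BRST-trivial fields. Under
a bound on the conformal weights, this happens precisely when a certain
master equation has a solution. The obstructions are physical states of
ghost numbers $-1,-3,-5,\dots$. They vanish for all $\W_n$-strings, but
the first of them is nonzero for an explicit algebra with six
generators.
\end{abstract}

\section{Motivation}

Twisting an $N{=}2$ superconformal algebra gives a topological
conformal field theory (TCFT) whose currents have completely prescribed
operator products. In a general TCFT the currents need not even close.
Nevertheless the physical states form a Batalin--Vilkovisky (BV) algebra
in both cases~\cite{LZ,PS}, and Figueroa-O'Farrill
conjectured~\cite{Trieste,AllStrings,Untwisting} that the general case
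produces no BV algebras beyond those obtained by twisting.

The evidence has been gathered one theory at a time. It covers the
Kazama algebra~\cite{GetzlerMP}, the NSR string~\cite{Marcus}, the
bosonic and $\W_3$-strings~\cite{AllStrings} and, more recently, the
BMS-like theories~\cite{FV}. (Related $N{=}2$ structures, obtained from
Kazama algebras by BRST reduction, appear in~\cite{CSY}.) The method
of~\cite{Untwisting} is to tensor with a cohomologically trivial theory
and then correct the currents. That paper leaves open the conjecture
itself, the higher $\W$-strings, and the nature of the obstruction which
the extra fields remove. We know of no general result on these
questions, and we address all three.
\begin{itemize}
\item The conjecture is true. In fact every BV algebra is a chiral ring,
at any central charge (Theorem~\ref{thm:BV}).
\item Under a bound on the weights, tensoring with a trivial theory
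succeeds whenever the antighost is primary and has regular operator
product with itself (Theorem~\ref{thm:strict}). This includes all
$\W_n$-strings.
\item In general the method is governed by a master equation
(Theorem~\ref{thm:master}), and there are theories for which it fails
(Theorem~\ref{thm:example}).
\end{itemize}
As in~\cite{AllStrings,Untwisting}, all statements concern the chiral
algebra. We make no claims about unitarity or modular invariance.

\section{Topological conformal field theories}

We use vertex superalgebras over $\CC$, and write the singular part of an
operator product as
$[a_\lambda b]=\sum_{n\geq0}\lambda^n a_{(n)}b/n!$. We refer
to~\cite{Kac} for Lie conformal superalgebras, their enveloping vertex
algebras and the Poincar\'e--Birkhoff--Witt (PBW) theorem. The parity of
$a$ is $|a|$.

\subsection{Topological conformal algebras}

A {\em topological conformal algebra\/} (TCA) is a vertex superalgebra
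$V=\bigoplus V^q_h$, graded by real ghost numbers $q$ and weights $h$,
with even fields $\tJ\in V^0_1$, $\tT\in V^0_2$ and odd fields
$\tG^+\in V^1_1$, $\tG^-\in V^{-1}_2$ such that:
\begin{itemize}
\item $\tJ_{(0)}=q$, $\tT_{(1)}=h$, $\tT_{(0)}=\d$ and
$[\tT_\lambda\tT]=(\d+2\lambda)\tT$;
\item $Q=\tG^+_{(0)}$ obeys $Q^2=0$ and $Q\tG^-=\tT$.
\end{itemize}
These are axioms (T1)--(T3) of~\cite{AllStrings}, except that we do not
require integer gradings or tie the parity to $q$.

Since $[Q,\tG^-_{(1)}]=h$ and $[Q,\tG^-_{(0)}]=\d$, the cohomology
$H(V)$ lies in weight zero and derivatives of closed fields are exact.
The mode $\tG^-_{(1)}$ induces an operator $\Delta$ on $H(V)$. In
\cite{AllStrings,Untwisting} it is also postulated that $\Delta^2=0$,
and then the normal-ordered product and $\Delta$ make $H(V)$ a BV
algebra~\cite{LZ,PS}. We will say when we use this postulate.

\subsection{Twisted $N{=}2$ superconformal algebras}

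We call a TCA {\em strict\/} if
\begin{equation}\label{eq:strict}
[\tT_\lambda\tG^-]=(\d+2\lambda)\tG^-,\qquad [\tG^-{}_\lambda\tG^-]=0 .
\end{equation}
It is {\em twisted $N{=}2$\/}, with central charge $d\in\CC$, if in
addition
\begin{equation}\label{eq:N2}
\begin{aligned}
{}[\tT_\lambda\tG^+]&=(\d+\lambda)\tG^+, &
[\tT_\lambda\tJ]&=(\d+\lambda)\tJ-\half d\lambda^2,\\
[\tJ_\lambda\tG^\pm]&=\pm\tG^\pm, & [\tJ_\lambda\tJ]&=d\lambda,\\
[\tG^+{}_\lambda\tG^+]&=0, &
[\tG^+{}_\lambda\tG^-]&=\tT+\lambda\tJ+\half d\lambda^2 .
\end{aligned}
\end{equation}
We denote this Lie conformal superalgebra by $\fn$. It is generated by
$\tG^\pm$. The cohomology of a twisted $N{=}2$ TCA is its chiral ring.

A TCA is {\em trivial\/} if its cohomology is $\CC1$. The basic
example~\cite{AllStrings,Untwisting} is the Koszul system $K(j)$. It has
fermions $b,c$ and bosons $\beta,\gamma$, each pair of weights
$(j,1-j)$, with $[b_\lambda c]=[\beta_\lambda\gamma]=1$ and
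\[
\tG^+=b\gamma,\quad \tG^-=j\,\d c\,\beta+(j-1)c\,\d\beta,\quad
\tJ=(1-j)bc+j\beta\gamma,\quad \tT=Q\tG^- .
\]
Here $Qc=\gamma$ and $Q\beta=-b$, and $K(j)$ is twisted $N{=}2$ with
$d=1-2j$.

\subsection{Two meanings of untwisting}

Two TCAs are {\em cohomologically equivalent\/} if their cohomologies
are isomorphic BV algebras. The conjecture says that every TCA with
$\Delta^2=0$ is cohomologically equivalent to a twisted $N{=}2$ one.

The constructions in~\cite{Untwisting} achieve more than this. By an
{\em improvement\/} of a TCA we mean a new choice of the four currents
which has the same $Q$ and the same gradings, and in which $\tT$ changes
only by a term $\d^2QY$. Because closed fields of weight 2 are exact,
\begin{equation}\label{eq:improve}
\tT'=\tT+\d^2QY,\qquad \tG'^-=\tG^-+\d^2Y+QU
\end{equation}
for some $U$. Thus $\tG^-_{(1)}$ changes by $[Q,U_{(1)}]$ and $\Delta$
does not change. We say that $V$ is {\em stably $N{=}2$\/} if, for some
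trivial $K$, the tensor product $V\otimes K$ has an improvement which is
twisted $N{=}2$. By the K\"unneth theorem, the inclusion
$V\to V\otimes K$ then induces a cohomological equivalence.

\section{Untwisting the cohomology}

A BV algebra is a graded supercommutative unital algebra $B$ with an odd
operator $\Delta$ of degree $-1$, such that $\Delta^2=0$, $\Delta1=0$ and
\[
\{a,b\}=\Delta(ab)-(\Delta a)b-(-1)^{|a|}a\,\Delta b
\]
is a derivation in $b$. Writing $D_a=\{a,\cdot\}$, one has the standard
identities
\begin{equation}\label{eq:BV}
\begin{gathered}
\{a,b\}=(-1)^{|a||b|}\{b,a\},\qquad [\Delta,D_a]=-D_{\Delta a},\\
[D_a,D_b]=-(-1)^{|a|}D_{\{a,b\}} .
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:BV}
For every BV algebra $B$ and every $d\in\CC$ there is a twisted $N{=}2$
TCA $W$ of central charge $d$, with non-negative integer weights, such
that $H(W)=W_0\cong B$ as BV algebras. If $B$ is finite-dimensional, so
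is every weight space of $W$.
\end{theorem}

We attach a chiral multiplet to each element of $B$ and then impose the
multiplication table of $B$. The last step follows the pattern of the
enveloping algebra of a vertex algebroid~\cite{GMS}.

\begin{proof}
{\em The multiplets.} Consider the Lie superalgebra of modes $x_{(n)}$,
$n\geq0$, of the four currents. Only $\tT_{(0)}$ and $\tG^-_{(0)}$ raise
the weight. The modes which preserve it span $\mathfrak{gl}(1|1)$, and
they act on $B$ by
\[
\tT_{(1)}=\tG^+_{(0)}=0,\qquad \tG^-_{(1)}=\Delta,\qquad \tJ_{(0)}=q .
\]
Let the lowering modes act by zero, and induce. As in~\cite{ChengKac},
the result is a conformal $\fn$-module with $\d=\tT_{(0)}$. It is
$M=\CC[\d]\otimes\fm$, where $\fm=B\oplus\bar B$ and
$\bar a=\tG^-_{(0)}a$. Commuting modes past $\tG^-_{(0)}$ gives, for
$a\in B^q$,
\begin{equation}\label{eq:mult}
\begin{aligned}
{}[\tT_\lambda a]&=\d a,&
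[\tT_\lambda\bar a]&=(\d+\lambda)\bar a+\lambda^2\Delta a,\\
[\tJ_\lambda a]&=qa,&
[\tJ_\lambda\bar a]&=(q-1)\bar a-\lambda\Delta a,\\
[\tG^+{}_\lambda a]&=0,&
[\tG^+{}_\lambda\bar a]&=(\d+q\lambda)a,\\
[\tG^-{}_\lambda a]&=\bar a+\lambda\Delta a,\quad&
[\tG^-{}_\lambda\bar a]&=-\lambda\,\overline{\Delta a}.
\end{aligned}
\end{equation}

{\em Their operator products.} By \eqref{eq:BV}, the brackets
\[
[a,b]=0,\qquad [\bar a,b]=\{a,b\},\qquad
[\bar a,\bar b]=-(-1)^{|a|}\,\overline{\{a,b\}}
\]
make $\fm$ a Lie superalgebra, in which
$[a,\bar b]=-(-1)^{|a|}\{a,b\}$. We make $M$ its current algebra, so
that $[m_\lambda m']=[m,m']$ for $m,m'\in\fm$. We claim that $\fn$ acts
by conformal derivations. It is enough to check this for $\tG^\pm$.

Define odd operators on $\fm$ by $\iota a=\bar a$, $\tau\bar a=a$,
$\iota\bar a=\tau a=0$ and $\Delta\bar a=-\overline{\Delta a}$. Let
$\hat q$ be the ghost number operator. Then
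\[
[\tG^-{}_\lambda m]=\iota m+\lambda\Delta m,\qquad
[\tG^+{}_\lambda m]=(\d+\lambda)\tau m+\lambda\,\tau\hat q\,m .
\]
The operators $\iota$ and $\hat q$ are derivations of $\fm$ by the
definition of the bracket, and $\Delta$ is one by \eqref{eq:BV}. This
settles $\tG^-$. The definition also gives
\[
\tau[m,m']=[\tau m,m']=(-1)^{|m|}[m,\tau m'] ,
\]
so $\tau\hat q$ is a derivation. For the term $(\d+\lambda)\tau$ acting
on $[m_\mu m']$, the derivation property reduces to
$\d+\lambda=-\mu+(\d+\mu+\lambda)$. This proves the claim.

{\em The product.} Let $\widetilde W$ be the enveloping vertex algebra
of $\fn\ltimes M$ at central charge $d$. It is a twisted $N{=}2$ TCA
with non-negative integer weights, and
$\widetilde W_0=\mathrm{Sym}(B)$ by PBW. Let $I$ be the kernel of the
multiplication map $\pi:\mathrm{Sym}(B)\to B$.

We check that $\pi$ intertwines each weight-preserving mode of a
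generator with an operator on $B$. The modes $a_{(-1)}$,
$\bar a_{(0)}$ and $\tJ_{(0)}$ go over to multiplication by $a$, the
derivation $D_a$ and the degree. The modes $\tT_{(1)}$ and $Q$ vanish on
$\widetilde W_0$. Finally $\tG^-_{(1)}$ kills the vacuum and obeys
\[
[\tG^-_{(1)},a_{(-1)}]=\bar a_{(0)}+(\Delta a)_{(-1)} ,
\]
while $\Delta1=0$ and $[\Delta,a]=D_a+\Delta a$ on $B$. Induction on the
polynomial degree gives $\pi\tG^-_{(1)}=\Delta\pi$.

Hence the weight-preserving modes preserve $I$, and the lowering modes
kill it. By PBW, the submodule $\widetilde I\subset\widetilde W$
generated by $I$ meets weight zero exactly in $I$. It is stable under
$\d=\tT_{(0)}$, so it is an ideal. The quotient
$W=\widetilde W/\widetilde I$ has $W_0=B$, with the given product and
$\Delta$, and with $Q=0$. Since cohomology lies in weight zero,
$H(W)=B$. The last assertion holds because $W$ is spanned by raising
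modes of the generators acting on $W_0$.
\end{proof}

Taking $B=H(V)$ proves the conjecture.

\begin{corollary}
Every TCA with $\Delta^2=0$ is cohomologically equivalent to a twisted
$N{=}2$ TCA.
\end{corollary}

\section{Untwisting the fields}

Theorem~\ref{thm:BV} retains the physical states of $V$ but not its
other fields. We now ask when $V$ is stably $N{=}2$. There are two
separate problems:
\begin{itemize}
\item to pass from \eqref{eq:strict} to \eqref{eq:N2}, which turns out
to be unobstructed; and
\item to achieve \eqref{eq:strict}, which is where the obstruction lies.
\end{itemize}
We solve both by homological perturbation. The following condition will
make the resulting series terminate. Call $V$ {\em $r$-tame\/} if
$\ker\d=\CC1$ and $h+rq$ is bounded below on the nonzero $V^q_h$. For
comparison, a twisted unitary $N{=}2$ theory has $h+rq\geq0$ for all
$0\leq r\leq1$.

\subsection{Sources}

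We couple the currents to sources, so that their operator products become
a Maurer--Cartan equation. This is a standard device~\cite{PW}, and here
it amounts to using the cochain complex of~\cite{BKV}. Let $\cC$ be the
algebra of differential polynomials in
\[
\begin{array}{l|cccc}
&\xi&\eta&\alpha&\epsilon\\ \hline
\text{parity}&\text{odd}&\text{even}&\text{odd}&\text{even}\\
(h,q)&(-1,1)&(-1,2)&(0,1)&(0,0)
\end{array}
\]
with the Chevalley--Eilenberg differential, commuting with $\d$,
\begin{align*}
\delta\xi&=-\eta+\xi\d\xi-\epsilon\eta,&
\delta\eta&=\xi\d\eta-\d\xi\,\eta+\alpha\eta,\\
\delta\epsilon&=-\alpha+\xi\d\epsilon-\alpha\epsilon,&
\delta\alpha&=\xi\d\alpha-\d\epsilon\,\eta .
\end{align*}
Let $W$ be a graded vertex algebra with differential $Q$. We extend
$\delta$ to $\cC\otimes W$ by letting it act as $Q$ on $W$. The elements
of weight 1, modulo total derivatives, form a differential graded Lie
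superalgebra $\fL(W)$ with bracket
\[
[ea,e'b]=(ea)_{(0)}(e'b)
=(-1)^{|a||e'|}\sum_{n\geq0}\frac{\d^ne}{n!}\,e'\,a_{(n)}b
\qquad(e,e'\in\cC).
\]
For odd $\Theta$ of ghost number 1, put
$F(\Theta)=\delta\Theta+\half[\Theta,\Theta]$. It obeys the Bianchi
identity $\delta F+[\Theta,F]=0$.

The {\em rank\/} of a term is the number of sources in it. Integration by
parts brings an element of rank 1 to the unique form
\begin{equation}\label{eq:Theta}
\Theta=\xi\tT+\eta\tG^-+\alpha\tJ+\epsilon\tG^+ .
\end{equation}
In the same way an element of rank 2 is a skew-symmetric family of
polynomials $E_{xy}(\lambda)\in W[\lambda]$, one for each pair of
currents. Here $\lambda$ differentiates the source of $x$, and
$-\lambda-\d$ differentiates that of $y$. Substituting \eqref{eq:Theta},
one finds that
\[
F(\Theta)=d\,\omega,\qquad
\omega=\half\left(\d\alpha\,\alpha-\d^2\xi\,\alpha
+\d^2\epsilon\,\eta\right),
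\]
holds precisely when $Q\tG^-=\tT$, $Q\tJ=-\tG^+$ and the four fields have
the brackets of $\fn$. The element $\omega\in\fL(W)$ is closed and
central. We may also consistently set $\alpha=\epsilon=0$. Then
$F(\xi\tT+\eta\tG^-)=0$ says that $Q\tG^-=\tT$, that $\tT$ is a
centreless Virasoro field and that \eqref{eq:strict} holds.

We will mostly take $W=V\otimes\cO$, where $\cO$ is an algebra of
differential polynomials in some auxiliary fields (possibly none), on
which $Q$ acts linearly. The {\em order\/} of a term is the total number
of sources and auxiliary fields in it. The bracket adds orders, and
$\delta=\delta_0+\delta_1$, where $\delta_1$ raises rank and order by one
and $\delta_0$ preserves both:
\[
\delta_0\xi=-\eta,\qquad\delta_0\epsilon=-\alpha,\qquad
\delta_0=Q\ \text{ on } V\otimes\cO .
\]

An improvement must not disturb $\tT_{(0)}$, $\tT_{(1)}$, $\tJ_{(0)}$ or
$\tG^+_{(0)}$. Accordingly, let $\Ch\subset\cC$ be generated by
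$\d^2\xi$, $\eta$, $\d\alpha$, $\d\epsilon$ and their derivatives. An
element of $\fL(W)$ is {\em horizontal\/} if it has a representative in
$\Ch\otimes W$. Horizontal elements are closed under the bracket.

\begin{lemma}\label{lem:inj}
On $\cC\otimes V\otimes\cO$ the operator $\d$ is injective in positive
order. In each order $N\geq2$, the space of horizontal elements is the
weight 1 part of
$(\Ch\otimes V\otimes\cO)/\d(\Ch\otimes V\otimes\cO)$.
\end{lemma}

\begin{proof}
For the first statement, take the terms with the most derivatives on
sources and auxiliary fields, and use that $\d$ is injective on
nonconstant homogeneous differential polynomials. For the second, suppose
that $z$ has order $N\geq2$ and that $\d z$ does not contain the
variables $\xi$, $\d\xi$, $\alpha$, $\epsilon$. The partial derivatives
with respect to $\xi$, $\alpha$ and $\epsilon$ commute with $\d$, so by
the first statement they kill $z$. The commutator of $\d$ with the
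partial derivative in $\d\xi$ is, up to sign, the partial derivative in
$\xi$. So the same argument shows that $z$ does not contain $\d\xi$.
\end{proof}

Consequently any weight-preserving derivation of $\Ch\otimes\cO$ which
commutes with $\d$ acts on horizontal elements of order at least 2.

\subsection{The ghost current}

In $K(0)$ replace $\tJ$ by $bc+\d\beta$ and $\tG^+$ by $b\gamma+\d b$.
This background-charge deformation (compare~\cite{GetzlerMP}) preserves
\eqref{eq:N2}, with $d=1$: the new terms add
$(\lambda+\d)b-\lambda b$ to $[\tJ_\lambda\tG^+]$ and $\lambda\d\beta$ to
$[\tG^+{}_\lambda\tG^-]$. The fields $A=\gamma$ and $\chi=c$ are primary
of weight 1, and
\begin{equation}\label{eq:K2}
\begin{aligned}
{}[\tJ_\lambda A]&=-\lambda,&[\tG^+{}_\lambda A]&=0,&
[\tG^-{}_\lambda A]&=(\d+\lambda)\chi,\\
[\tJ_\lambda\chi]&=-\chi,&[\tG^+{}_\lambda\chi]&=A-\lambda,&
[\tG^-{}_\lambda\chi]&=0 .
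\end{aligned}
\end{equation}
So $A$ transforms as a $U(1)$ gauge field. The four currents, $A$, $\chi$
and $1$ span a Lie conformal superalgebra. Let $K_J$ be its enveloping
vertex algebra, with $1$ identified with the vacuum. It is twisted
$N{=}2$, and it is trivial because its weight zero space is $\CC1$. By
skew-symmetry, $A_{(0)}=0$ on $K_J$.

\begin{theorem}\label{thm:strict}
Let $V$ be a strict TCA which is $r$-tame for some real $r$. Then
$V\otimes K_J$ has an improvement which is twisted $N{=}2$. Its ghost
current has the form $\tJ_V+\tJ_K+\mu A+\d Z$, with $\mu\in\CC$.
\end{theorem}

\begin{proof}
Let $\cO\subset K_J$ be generated by $A$ and $\chi$, and let $\Theta_K$
be the element \eqref{eq:Theta} for $K_J$. The derivation
$D=\delta+(\Theta_K)_{(0)}$ preserves $\cC\otimes V\otimes\cO$, and
$D^2=0$ because $F(\Theta_K)=\omega$ is central. By \eqref{eq:K2},
\[
D=\delta_0+s+(\text{terms raising rank and order by one}),
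\]
where $s$ is the derivation with $sA=-\d\alpha$ and $s\chi=-\d\epsilon$.
Call $\rho\in\fL(V\otimes\cO)$ {\em admissible\/} if it is odd, has rank
1 and ghost number 1, obeys $\delta_0\rho=0$, and differs from
\[
\rho^0=\xi\tT_V+\eta\tG^-_V+\alpha(\tJ_V+\mu A)-\epsilon\,Q\tJ_V
\]
by horizontal terms of order at least 2. In particular $\rho^0$ is
admissible. Horizontal terms change $\tT$ by a second derivative and
$\tJ$ by a first derivative, and $\delta_0\rho=0$ gives $\tT=Q\tG^-$ and
$\tG^+=-Q\tJ$. So the currents defined by $\Theta_K+\rho$ have the
correct modes $\tT_{(0)}$, $\tT_{(1)}$, $\tJ_{(0)}$ and $\tG^+_{(0)}$.
Their failure to obey the $N{=}2$ algebra is the rank 2 element
\[
E=F(\Theta_K+\rho)-d\,\omega=D\rho+\half[\rho,\rho]+(1-d)\,\omega .
\]
We write $E_N$ for its part of order $N$.

{\em The failure is horizontal.} Put $a_x=2,1,1,0$ for
$x=\tT,\tJ,\tG^+,\tG^-$ respectively. Since the four modes above are
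correct, $E_{xy}(\lambda)$ is divisible by $\lambda^{a_x}$. By
skew-symmetry it is also divisible by $(\lambda+\d)^{a_y}$. If $\d$ is
injective on the space of coefficients, then $\lambda$ divides
$(\lambda+\d)P(\lambda)$ only when it divides $P$. In that case $E_{xy}$
is divisible by $\lambda^{a_x}(\lambda+\d)^{a_y}$, and hence is
horizontal. By Lemma~\ref{lem:inj} this applies to $E_N$ for all
$N\geq3$.

The coefficients of $E_2$ lie in $V$. Note that $1\notin\d V$: if
$\d v=1$, then $v_{(n)}=0$ for $n\geq0$, and skew-symmetry gives
$\d v=\tT_{(0)}v=0$. Choose a graded complement $V'\supset\d V$ to
$\CC1$. As $\d$ is injective on $V'$, the $V'$ component of $E_2$ is
horizontal. By weight and ghost number, the $\CC1$ component is a
combination of
\[
\d^3\xi\,\xi,\qquad\d^2\xi\,\alpha,\qquad\d\alpha\,\alpha,\qquad
\d^2\epsilon\,\eta .
\]
The last of these is horizontal. For $\rho=\rho^0$ the first is absent.
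If $-\half d_V\lambda^2$ and $k\lambda$ are the $\CC1$ components of
$[\tT_\lambda\tJ]$ and $[\tJ_\lambda\tJ]$ in $V$, the other two vanish
for
\begin{equation}\label{eq:mu}
d=1+d_V,\qquad\mu=\half(k-d_V).
\end{equation}
We fix these values.

{\em Removing the failure.} Let $\sigma$ be the odd derivation of
$\Ch\otimes\cO$ which commutes with $\d$, sends $\d\alpha\mapsto-A$ and
$\d\epsilon\mapsto-\chi$, and kills the other generators. On generators
one checks that
\[
s\sigma+\sigma s=\nu,\qquad\delta_0\sigma+\sigma\delta_0=0,
\]
where $\nu$ counts the factors $\d\alpha$, $\d\epsilon$, $A$, $\chi$ and
their derivatives. It commutes with $s$ and $\delta_0$.

Start from $\rho=\rho^0$, and at each stage let $E_N$ be the lowest
nonzero part of $E$. The identity $DE+[\rho,E]=0$ in order $N$ gives
$\delta_0E_N=0$ in rank 2 and $sE_N=0$ in rank 3. Moreover $E_N$ has no
component with $\nu=0$. For $N\geq3$ this is because every term contains
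an auxiliary field. For $N=2$ that component is obtained by setting
$\alpha=\epsilon=0$, and it vanishes because $V$ is strict. So we may
replace
\[
\rho\longmapsto\rho-\sigma\nu^{-1}E_N .
\]
The new $\rho$ is admissible. Since $s\sigma\nu^{-1}E_N=E_N$, its failure
begins in order $N+1$ or higher.

{\em Termination.} Consider a term $v\otimes m$ in one of the currents,
where the monomial $m$ has $a$ factors $\d^iA$ and $l$ factors
$\d^i\chi$. As $\chi$ is a fermion, $m$ has weight at least
$a+l(l+1)/2$. Therefore $v$ has
\[
h+rq\leq2-a-\half l(l+1)+|r|(l+1).
\]
Tameness bounds $a$ and $l$. So the corrections vanish for large $N$, and
$E=0$ after finitely many steps.

Finally, $\tT=\tT_V+\tT_K+\d^2X$ with $X\in V\otimes\cO_+$, where $\cO_+$
consists of the polynomials without constant term. From $Q\tT=0$ and
Lemma~\ref{lem:inj} we get $QX=0$. Since $Q\chi=A$, the complex
$V\otimes\cO_+$ is acyclic, so $X=QY$.
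\end{proof}

\subsection{The obstruction}

For the rest of this section $\alpha=\epsilon=0$, and we allow formal
sums of terms of increasing order. By the {\em master equation\/} of a
TCA $V$ we mean
\begin{equation}\label{eq:master}
F(\Theta)=0,\qquad\Theta=\xi\tT+\eta\tG^-+\Theta_2+\Theta_3+\cdots,
\end{equation}
where the unknown $\Theta_N\in\fL(V)$ is odd and horizontal, of order $N$
and ghost number 1. A strict TCA has the solution $\Theta_N=0$. Since
$\xi$ and $\eta$ transform as the ghosts of topological gravity, one may
think of \eqref{eq:master} as the condition for coupling $V$ to a
topological gravity background.

For even $R$ of ghost number 0 and positive order, the equation $F=0$ is
preserved by the usual gauge transformation~\cite{GM}
\[
\Theta\longmapsto\Theta-\sum_{n\geq0}
\frac{(\mathrm{ad}\,R)^n}{(n+1)!}\bigl(\delta R+[\Theta,R]\bigr).
\]

\begin{lemma}\label{lem:hor}
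Suppose that $\Theta-\xi\tT$ is horizontal. Then $F(\Theta)$ is
horizontal, and $\Theta-\xi\tT$ remains horizontal under gauge
transformations with horizontal $R$.
\end{lemma}

\begin{proof}
If $y\in\Ch\otimes V$ has weight $h$, then
\[
\delta y+(\xi\tT)_{(0)}y-\xi\,\d y-h\,\d\xi\,y\in\Ch\otimes V .
\]
For $y\in V$ this follows from $\tT_{(0)}=\d$ and $\tT_{(1)}=h$. For
$y=\d^n\eta$ or $\d^{n+2}\xi$ it follows from the formulae for $\delta$,
and it extends to products by the Leibniz rule. When $h=1$ the subtracted
terms are the total derivative $\d(\xi y)$. So $\delta+[\xi\tT,\cdot\,]$
preserves horizontal elements. Both claims follow, since
$F(\xi\tT)=-\eta\tT$.
\end{proof}

\begin{lemma}\label{lem:coh}
For $N\geq2$, the $\delta_0$-cohomology of the horizontal elements of
order $N$ in $\fL(V)$ is, in ghost number $p$, naturally isomorphic to
$H^{p+1-2N}(V)$.
\end{lemma}

\begin{proof}
Let $P_h$ be the part of $\Ch\otimes V$ of order $N$ and weight $h$. By
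Lemma~\ref{lem:inj} our complex is the cokernel of the injection
$\d:P_0\to P_1$. Now $\delta_0$ pairs $\d^n\xi$ with $\d^n\eta$ for all
$n\geq2$, so the cohomology of $\Ch\otimes V$ is
$\CC[\eta,\d\eta]\otimes H(V)$. Here $\eta$ has weight $-1$, while
$\d\eta$ and $H(V)$ have weight 0. Hence $H(P_1)=0$ and
$H(P_0)=(\d\eta)^NH(V)$. The long exact sequence gives the result.
\end{proof}

Explicitly, if a cocycle is represented by $f\in P_1$ and
$\delta_0f=\d z$, its class is that of the coefficient of $(\d\eta)^N$
in $z$.

Suppose that $\Theta_2,\dots,\Theta_{N-1}$ solve \eqref{eq:master} in
orders below $N$. The next term $F_N$ is horizontal by
Lemma~\ref{lem:hor}, and $\delta_0F_N=0$ by the Bianchi identity. So it
defines a class
\[
o_N\in H^{3-2N}(V),\qquad N=2,3,\dots,
\]
which vanishes precisely when $\delta_0\Theta_N=-F_N$ can be solved. For
$N\geq3$ this class may depend on the earlier choices. The first one
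depends on none.

\begin{lemma}\label{lem:o2}
The class $o_2\in H^{-1}(V)$ is represented by
$\frac1{12}\tT_{(3)}\tG^-$.
\end{lemma}

\begin{proof}
Write $[\tT_\lambda\tG^-]=(\d+2\lambda)\tG^-+t(\lambda)$, with
$t(\lambda)=\sum_{n\geq2}t_n\lambda^n/n!$, and put
$g(\lambda)=[\tG^-{}_\lambda\tG^-]$. Applying $Q$ gives $Qt_n=0$ and
$Qg(\lambda)=t(\lambda)+t(-\lambda-\d)$. In this proof let $\lambda_1$
and $\lambda_2$ differentiate the first and second source, and let $\d$
act only on $V$. Then
\[
F_2=\xi\eta\,t(\lambda_1)+\half\eta\eta\,g(\lambda_1),\qquad
\delta_0F_2=\half\eta\eta\,\bigl(t(-\lambda_1-\d)-t(\lambda_2)\bigr),
\]
where we have exchanged the two $\eta$'s in the last term. The total
derivative is $\lambda_1+\lambda_2+\d$, so
\[
z=-\half\,\eta\eta\,
\frac{t(\lambda_2)-t(-\lambda_1-\d)}{\lambda_1+\lambda_2+\d}.
\]
The coefficient of $\lambda_1\lambda_2$ is $t_3/12$, plus multiples of
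the exact fields $\d^{n-3}t_n$ with $n>3$.
\end{proof}

Thus $o_2$ is an odd analogue of the Virasoro central charge. It is read
off from the fourth-order pole of $\tT(z)\tG^-(w)$.

\subsection{The antighost}

We need a second trivial theory. Let $K_G=K(2)\otimes K(1)$, with primes
on the fields of the second factor. We keep $\tG^+=b\gamma+b'\gamma'$ and
take
\begin{align*}
\tG^-&=(2\d c\,\beta+c\,\d\beta+b)+(\d c'\beta'+\d^2c'),\\
\tT&=\tT_{K(2)}+\tT_{K(1)}+\d^2\gamma',\\
\tJ&=-bc+2\beta\gamma+b'c' .
\end{align*}
The first factor is the Weil complex of topological gravity, which
Getzler used to untwist the Kazama algebra~\cite{GetzlerTG,GetzlerMP}.
The second supplies an affine connection $\beta'$.

This TCA is strict. The two cross terms involving $b$ in
$[\tG^-{}_\lambda\tG^-]$ are $\pm(\d+2\lambda)\beta$ and cancel, and the
new primed terms in $[\tT_\lambda\tG^-]$ are
$(\lambda+\d)^2\d c'-\lambda^2\d c'=(\d+2\lambda)\d^2c'$. The bosons
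$\beta,\gamma,\beta',\gamma'$ have
$(h,q)=(2,-2),(-1,2),(1,0),(0,0)$, and only finitely many fermionic
creation modes have $h+rq<0$. So $K_G$ is $r$-tame for
$\half\leq r\leq1$.

\begin{theorem}\label{thm:master}
Let $V$ be a TCA.
\begin{itemize}
\item[(a)] If $V$ is stably $N{=}2$, its master equation has a solution.
\item[(b)] Conversely, suppose that the master equation has a solution
and that $V$ is $r$-tame for some $\half<r\leq1$. Then $V$ is stably
$N{=}2$, and the trivial theory can always be taken to be
$K_G\otimes K_J$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) We adapt the usual invariance argument for Maurer--Cartan
equations~\cite{GM}. Let $K$ be trivial, and let \eqref{eq:improve} be a
strict improvement of $V\otimes K$. Then
\[
\Theta'=\xi\tT'+\eta\tG'^-
=\xi\tT+\eta\tG^-+\delta_0(\eta U-\d^2\xi\,Y)
\]
obeys $F(\Theta')=0$. The gauge transformation with
$R=\eta U-\d^2\xi\,Y$ turns it into a solution of the master equation of
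the unimproved theory $V\otimes K$. The master equation of $K$ also has a
solution $\Theta^K$, because all its obstruction groups vanish.

Suppose inductively that $\Theta^V$ solves the master equation of $V$ in
orders below $N$ and that, after horizontal gauge transformations,
\[
\Theta'=\Theta^V+\Theta^K+S_N+(\text{higher orders}),
\]
with $S_N$ horizontal of order $N$. We have just shown this for $N=2$.
Since $[\Theta^V,\Theta^K]=0$, the order $N$ part of $F(\Theta')=0$ reads
$F(\Theta^V)_N+\delta_0S_N=0$. By Lemma~\ref{lem:coh}, the inclusion
$V\to V\otimes K$ is a quasi-isomorphism on horizontal elements of order
$N$. Injectivity in cohomology gives a horizontal $\Theta_N\in\fL(V)$
with $\delta_0\Theta_N=-F(\Theta^V)_N$. Surjectivity allows us to add a
cocycle to $\Theta_N$ so that $S_N-\Theta_N=\delta_0R$, with $R$
horizontal. Adding $\Theta_N$ to $\Theta^V$ and transforming $\Theta'$ by
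$R$ completes the induction.

(b) Let $\cO\subset K_G$ be generated by $c,\gamma,\beta',b'$, and put
$\Theta_K=\xi\tT_K+\eta\tG^-_K$. As before,
$D=\delta+(\Theta_K)_{(0)}$ is a differential on
$\cC\otimes V\otimes\cO$. It equals $\delta_0+s$ plus terms raising rank
and order by one, where now
\[
sc=\eta,\qquad s\gamma=0,\qquad s\beta'=-\d^2\xi,\qquad sb'=\d^2\eta .
\]
Replace the generator $b'$ by $b'-\d^2c$, which $s$ kills. Let $\sigma$
be the odd derivation of $\Ch\otimes\cO$ which commutes with $\d$, sends
$\eta\mapsto c$ and $\d^2\xi\mapsto-\beta'$, and kills the other
generators. Then $s\sigma+\sigma s$ counts the factors $\eta$, $\d^2\xi$,
$c$, $\beta'$ and their derivatives. Hence $s$ is exact in positive rank
on horizontal elements of order at least 2.

A solution $\rho$ of the master equation of $V$ obeys
$D\rho+\half[\rho,\rho]=0$ in $\fL(V\otimes\cO)$, and all its terms have
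positive rank. We gauge it to rank 1. Suppose that its terms of order
less than $N$ have rank 1, and that $\rho_{N,p}$ is the term of highest
rank $p\geq2$ in order $N$. The terms of lower order contribute at most
rank 2 to the equation in order $N$. So the rank $p+1$ part of that
equation is $s\rho_{N,p}=0$. Thus $\rho_{N,p}=sR$, where $R$ is
horizontal, of order $N$ and rank $p-1\geq1$.

The gauge transformation of $\Theta_K+\rho$ by $R$ leaves lower orders
alone and subtracts $(s+\delta_0)R$ in order $N$, so it lowers $p$. It
creates no terms of rank 0, and $\rho-\xi\tT_V$ remains horizontal by the
computation in Lemma~\ref{lem:hor}. Descending in $p$ and ascending in
$N$, we reach a formal solution of rank 1. It corrects $\tT$ by $\d^2X$
and $\tG^-$ by $X'$, where $X$ and $X'$ are series in $V\otimes\cO_+$.

These series are finite. Consider a term $v\otimes m$ in $\d^2X$ or $X'$,
where the monomial $m$ has ghost number $n$ and contains $a$ factors
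$\d^i\beta'$. The other generators of $\cO$ have ghost number 1 or 2, so
$m$ has at most $n+a$ factors. Its only factors of negative weight are
$\gamma$ and at most one $c$, so its weight is at least $a-1-n/2$.
Therefore $v$ has $q\leq-n$ and $h\leq3-a+n/2$, which gives
\[
h+rq\leq3-a-(r-\half)\,n .
\]
Tameness bounds $a$ and $n$.

As in Theorem~\ref{thm:strict}, $X$ is closed and $V\otimes\cO_+$ is
acyclic, so $X=QY$. We have found a strict improvement of
$V\otimes K_G$. This algebra is $r$-tame: the two lower bounds add, and
$\ker\d=\CC1$ by the argument of Lemma~\ref{lem:inj}.
Theorem~\ref{thm:strict} now finishes the proof.
\end{proof}

The corrections to $\tT$ and $\tJ$ have the form $\d^2QY$ and
$\mu A+\d Z$, and $\tG^+=-Q\tJ$. They therefore remain an improvement in
any larger TCA with the same currents. So in Theorems~\ref{thm:strict}
and~\ref{thm:master}(b) it is enough to check the hypotheses on a
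subalgebra which contains the four currents.

\begin{corollary}\label{cor:vanish}
Suppose that the currents of $V$ lie in a subalgebra which is $r$-tame
for some $\half<r\leq1$ and has no cohomology in ghost numbers
$-1,-3,-5,\dots$. Then $V$ is stably $N{=}2$.
\end{corollary}

\section{Examples}

\subsection{String theories and the Kazama algebra}

In the TCA of a string theory, $\tG^-$ is the free Virasoro antighost.
It is primary and has regular operator product with itself, so the TCA
is strict. The four currents lie in the subalgebra generated by the
ghosts and by the matter currents which enter the BRST operator. We
assume, as usual, that there are finitely many ghost systems, and that
these matter currents generate an algebra with non-negative weights and
only the vacuum in weight zero.

Fermionic ghosts do not affect tameness. The bosonic ghosts of a
fermionic constraint of spin $j$ have $(h,q)=(j,-1)$ and $(1-j,1)$, and
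so require $j-1\leq r\leq j$. Theorem~\ref{thm:strict} gives the
following.

\begin{corollary}
A string theory as above is stably $N{=}2$, in any background, if the
spins of its fermionic constraints (if any) differ by at most one. In
particular this holds for the $\W_n$-strings for all $n$, and for any
other bosonic $\W$-string whose BRST complex is a TCA.
\end{corollary}

The explicit form of the BRST operator is never needed. As a check, the
bosonic string has $(k,d_V)=(1,3)$ and the NSR string has
$(k,d_V)=(0,1)$, so \eqref{eq:mu} gives $\mu=-1$ and $\mu=-\half$. With
$\beta\gamma-bc$ in the role of $A$, these are the shifts of the ghost
current found in~\cite{Untwisting}.

The universal Kazama algebra has two further generators, with
$(h,q)=(3,-2)$ and $(3,-3)$. It is 1-tame and its weight zero space is
$\CC1$. So Corollary~\ref{cor:vanish} applies to all its realisations,
in agreement with~\cite{GetzlerMP}.

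\subsection{An obstructed theory}

Let $B$ have basis $1,w,\theta$, where $w$ is even of degree 0,
$\theta=\Delta w$, and all products of $w$ and $\theta$ vanish. The
bracket on $B$ is zero. In the algebra $\fn\ltimes M$ of Section~3, with
$d=0$, put
\[
\hat\tT=\tT+\d^2w,\qquad\hat\tG^-=\tG^-+\d\bar w,\qquad
\hat\tJ=\tJ+\d w,\qquad\hat\tG^+=\tG^+ .
\]
Their brackets follow from \eqref{eq:mult} and its consequence
$[w_\lambda\tG^-]=-\bar w+(\lambda+\d)\theta$. They are those of $\fn$,
with three exceptions:
\begin{equation}\label{eq:example}
\begin{aligned}
{}[\hat\tT_\lambda\hat\tG^-]
&=(\d+2\lambda)\hat\tG^-+2\lambda^2(\lambda+\d)\theta,\\
[\hat\tJ_\lambda\hat\tG^-]&=-\hat\tG^--2\lambda(\lambda+\d)\theta,\\
[\hat\tG^-{}_\lambda\hat\tG^-]&=-2\lambda(\lambda+\d)\bar\theta .
\end{aligned}
\end{equation}
The hatted currents act on $\theta$ and $\bar\theta$ by \eqref{eq:mult},
with $q=-1$ and $\Delta\theta=0$. So these six fields span a Lie
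conformal subalgebra, which does not contain $w$. Let $V_\theta$ be its
enveloping vertex algebra.

\begin{theorem}\label{thm:example}
$V_\theta$ is a TCA with $\Delta^2=0$ which is not stably $N{=}2$.
\end{theorem}

\begin{proof}
The new terms in \eqref{eq:example} do not affect $\hat\tT_{(0)}$,
$\hat\tT_{(1)}$, $\hat\tJ_{(0)}$ or $Q$, so $V_\theta$ is a TCA. By PBW
its weight zero space has basis $1,\theta$, and $Q$ and $\Delta$ vanish
there. Since $\hat\tT_{(3)}\hat\tG^-=12\,\theta$, Lemma~\ref{lem:o2}
gives $o_2=\theta\neq0$. Now apply Theorem~\ref{thm:master}(a).
\end{proof}

The failure is not caused by a lack of tameness. The PBW monomials which
are at least quadratic in the modes of $\theta$ and $\bar\theta$ span an
ideal. The quotient is 1-tame and has the same weight zero space, so the
same proof applies to it.

The example also shows that the postulate $\Delta^2=0$ is independent of
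the other axioms, contrary to the expectation expressed
in~\cite{AllStrings}. By \eqref{eq:example},
$(\hat\tG^-_{(1)})^2=\bar\theta_{(0)}$. Let $P$ be the module over the
six weight-preserving modes which is induced from the trivial
representation of $\hat\tT_{(1)}$, $\hat\tJ_{(0)}$ and $Q$. Then
$\bar\theta_{(0)}\neq0$ on $P$, by PBW. Also $Q=0$ on $P$, because its
brackets with $\hat\tG^-_{(1)}$, $\theta_{(-1)}$ and $\bar\theta_{(0)}$
are multiples of $\hat\tT_{(1)}$, which acts by zero. Induce $P$ to a
$V_\theta$-module with lowest weight space $P$, and adjoin this module to
$V_\theta$ as an ideal of square zero. The result is a TCA whose
cohomology contains $P$, and there $\Delta^2\neq0$.

\section{Conclusions}

The BV algebra of physical states cannot distinguish twisted $N{=}2$
theories from other TCFTs, since every BV algebra is a chiral ring. At
the level of fields there is a real distinction. For tame theories the
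defects of $\tJ$ and $\tG^+$, which are the only ones present in string
theory, can always be absorbed by a BRST-trivial gauge multiplet. The
defects of $\tG^-$ can be absorbed exactly when the master equation
\eqref{eq:master} is solvable, and its obstructions are physical states
of negative odd ghost number.

Several questions remain. Without tameness our constructions give the
currents only as formal series in the auxiliary fields. We have shown
that $o_2$ can be nonzero, but we have no example in which a later class
is the first obstruction. Theorem~\ref{thm:example} excludes
improvements of $V_\theta\otimes K$ for every trivial $K$, but it does
not exclude looser equivalences, such as one of homotopy BV algebras.
Finally, the classes $o_N$ resemble the framing anomalies studied by
Elliott and Gwilliam~\cite{EG} for theories of AKSZ type, and it would be
useful to make that comparison precise.

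\begin{thebibliography}{99}

\bibitem{BKV}
B~Bakalov, VG~Kac and AA~Voronov, {\em Cohomology of conformal
algebras}, {\sl Comm. Math. Phys.} {\bf 200} (1999) 561.

\bibitem{ChengKac}
SJ~Cheng and VG~Kac, {\em Conformal modules}, {\sl Asian J. Math.}
{\bf 1} (1997) 181.

\bibitem{CSY}
T~Creutzig, UR~Suh and S~Yoon, {\em Supersymmetric semi-infinite
cohomology and $N{=}2$ superconformal structures},
{\tt arXiv:2610.04434}.

\bibitem{EG}
C~Elliott and O~Gwilliam, {\em Framed $\mathbb E_n$-algebras from
quantum field theory}, {\tt arXiv:2204.03702}.

\bibitem{Trieste}
JM~Figueroa-O'Farrill, {\em Are all TCFTs obtained by twisting $N{=}2$
SCFTs?}, {\tt hep-th/9507024}.

\bibitem{AllStrings}
JM~Figueroa-O'Farrill, {\em $N{=}2$ structures in all string theories},
{\tt hep-th/9507145}.

\bibitem{Untwisting}
JM~Figueroa-O'Farrill, {\em Untwisting topological field theories},
{\tt hep-th/9611018}.

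\bibitem{FV}
JM~Figueroa-O'Farrill and GS~Vishwa, {\em The BRST quantisation of
chiral BMS-like field theories}, {\tt arXiv:2407.12778}.

\bibitem{GetzlerTG}
E~Getzler, {\em Two-dimensional topological gravity and equivariant
cohomology}, {\tt hep-th/9305013}.

\bibitem{GetzlerMP}
E~Getzler, {\em Manin pairs and topological field theory},
{\tt hep-th/9309057}.

\bibitem{GM}
WM~Goldman and JJ~Millson, {\em The deformation theory of
representations of fundamental groups of compact K\"ahler manifolds},
{\sl Publ. Math. IH\'ES} {\bf 67} (1988) 43.

\bibitem{GMS}
V~Gorbounov, F~Malikov and V~Schechtman, {\em Gerbes of chiral
differential operators II. Vertex algebroids}, {\sl Invent. Math.}
{\bf 155} (2004) 605.

\bibitem{Kac}
VG~Kac, {\em Vertex algebras for beginners}, 2nd edition, AMS, 1998.

\bibitem{LZ}
BH~Lian and GJ~Zuckerman, {\em New perspectives on the BRST-algebraic
structure of string theory}, {\tt hep-th/9211072},
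{\sl Comm. Math. Phys.} {\bf 154} (1993) 613.

\bibitem{Marcus}
N~Marcus, {\em The $N{=}1$ superstring as a topological field theory},
{\tt hep-th/9405039}, {\sl Phys. Rev. Lett.} {\bf 73} (1994) 1071.

\bibitem{PW}
NM~Paquette and BR~Williams, {\em Koszul duality in quantum field
theory}, {\tt arXiv:2110.10257}.

\bibitem{PS}
M~Penkava and A~Schwarz, {\em On some algebraic structures arising in
string theory}, {\tt hep-th/9212072}.

\end{thebibliography}
\end{document}
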